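\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\newcommand{\etal}{{et~al.}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of the Euclidean Bottleneck\\ Bounded-Degree Spanning Tree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta_K$ be the worst-case factor by which the longest edge of a spanning tree on a planar point set must grow when degrees are limited to $K$. Biniaz (SODA 2020) proved that $\beta_2\geqslant\sqrt7$, $\beta_3\leqslant\sqrt3$, and $\beta_4\leqslant\sqrt2$. We give a short proof of all three bounds, with the same linear running time once a minimum spanning tree of degree at most five is given.

Both upper bounds come from one construction: walk around the minimum spanning tree and skip some of its sharp corners. The geometry needed is the $60^\circ$ angle property and the law of cosines. The construction also yields closed walks that visit each point at most two and three times, respectively, and for such walks the constants $\sqrt3$ and $\sqrt2$ are optimal.
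\end{abstract}

\section{Introduction}

A bottleneck spanning tree (BST) of a finite set $P$ of at least two points in the plane is a spanning tree whose longest edge is as short as possible. Write $b(P)$ for the length of that edge, and $b_K(P)$ for the corresponding optimum over degree-$K$ trees, that is, spanning trees of maximum degree at most $K$. In a wireless network, $b_K(P)$ is the range needed for connectivity when each node maintains at most $K$ links. The price of this restriction is
\[
\beta_K=\sup_P\, b_K(P)/b(P).
\]
Every minimum spanning tree (MST) is a BST \cite{Camerini}. Moreover, $P$ has an MST of maximum degree at most $5$, which can be found in $O(|P|\log|P|)$ time \cite{MonmaSuri}. So only $K\in\{2,3,4\}$ is of interest. These two facts are the only results that we use without proof.

\subsection{Related work on MST ratios}

The analogous question for total length has a longer history. Khuller~\etal~\cite{Khuller} found degree-3 and degree-4 trees within factors $1.5$ and $1.25$ of the MST weight, and Chan~\cite{Chan} lowered these factors to $1.402$ and $1.143$. Both papers rebuild a rooted MST recursively.

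\subsection{Related work on BST ratios}

The cube of a tree has a Hamiltonian path \cite{Karaganis}, which gives $\beta_2\leqslant3$. Andersen and Ras~\cite{AndersenRas} proved $\beta_4\leqslant\sqrt3$. The bounds that concern us are those of Biniaz~\cite{Biniaz}.

\begin{theorem}\label{main-thr}
We have $\beta_2\geqslant\sqrt7$, $\beta_3\leqslant\sqrt3$, and $\beta_4\leqslant\sqrt2$. Given an MST of maximum degree at most $5$, trees that meet the two upper bounds can be computed in linear time.
\end{theorem}

The hard part of the original proof is the degree-3 bound. At a vertex of degree 5, the recursion descends to grandchildren and branches on their number and on the angles between them. Its analysis uses an angle inequality of Angelini~\etal~\cite{Angelini} and a separate theorem on three-edge paths. That theorem is proved by optimizing over five variables, with the help of an empty-triangle property of the MST. The lower bound is proved by following a Hamiltonian path edge by edge through a set of 19 points.

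Earlier, in work on directional antennae, Dobrev~\etal~\cite{Dobrev} showed that $P$ has a strongly connected digraph of out-degree at most $k$ with arcs of length at most $2\sin(180^\circ/(k+1))\cdot b(P)$, for $2\leqslant k\leqslant 4$. A spanning out-tree of this digraph has degree at most $k+1$, so their theorem also implies the two upper bounds. We do not use it. Its cases $k=2,3$ follow from the walks constructed below.

\subsection{Our contributions}

We prove Theorem~\ref{main-thr} by separating the geometry from the bookkeeping. We mark small angles of the MST, walk around the tree, and skip the marked visits. A purely combinatorial statement, Theorem~\ref{tour-thr}, shows that the walk can be chosen so that two skips are consecutive only along the edges of a prescribed matching.

For degree 4 the matching is empty (Section~\ref{degree-4-section}). For degree 3 it covers the vertices of degree 5 (Section~\ref{degree-3-section}). We can choose it so that each double skip passes an angle of at most $90^\circ$ and an angle of at most $120^\circ$, and such a skip is bounded in one line. This removes the case analysis on grandchildren, the optimization, and both auxiliary results on MSTs. In Section~\ref{degree-2-section} we obtain the lower bound by observing that a path has two ends while the example has three arms.

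Several ingredients are borrowed. The use of nonadjacent small angles, the idea of treating a degree-5 vertex together with a child, and the 19-point set are from \cite{Biniaz}. Choosing the traversal order of a tree so that shortcuts span at most three edges is the idea behind the Hamiltonicity of its cube \cite{Karaganis}. De~Berg~\etal~\cite{deBerg} made such choices according to angles, and estimated the shortcuts by the law of cosines, for tours under squared distances. The passage from walks to trees appears in Jackson and Wormald~\cite{JacksonWormald}.

\section{Preliminaries: corners and tours}
\label{preliminary-section}

Let $T$ be an MST of $P$ with maximum degree at most $5$, scaled so that its longest edge has length $b(P)=1$. The edges at a vertex $v$ divide a small disk around $v$ into $\deg(v)$ sectors, which we call {\em corners}. Every corner measures at least $60^\circ$. Indeed, if edges $up$ and $uq$ made a smaller angle, then $pq$ would be shorter than the longer of them and could replace it.

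\begin{lemma}\label{angle-lemma}
Let $v$ be a vertex of $T$.
\begin{enumerate}[(i)]
\item If $\deg(v)=3$, some corner at $v$ is at most $120^\circ$.
\item If $\deg(v)=4$, some corner is at most $90^\circ$, and some two opposite corners are both at most $120^\circ$.
\item If $\deg(v)=5$, every corner is at most $120^\circ$, and at most one exceeds $90^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The corners sum to $360^\circ$, which gives (i) and the first part of (ii). In (ii), one pair of opposite corners sums to at most $180^\circ$, and each member is at least $60^\circ$. In (iii), any four corners take up at least $240^\circ$, and any three at least $180^\circ$.
\end{proof}

\begin{lemma}\label{length-lemma}
Let $p,u,v,q$ be points with $|pu|,|uv|,|vq|\leqslant1$, and put $\alpha=\angle puv$ and $\gamma=\angle uvq$.
\begin{enumerate}[(i)]
\item If $\alpha\leqslant90^\circ$ then $|pv|\leqslant\sqrt2$, and if $\alpha\leqslant120^\circ$ then $|pv|\leqslant\sqrt3$.
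\item If $p$ and $q$ are on the same side of the line $uv$, and $60^\circ\leqslant\alpha\leqslant90^\circ$ and $60^\circ\leqslant\gamma\leqslant120^\circ$, then $|pq|\leqslant\sqrt3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=|pu|$, $t=|uv|$, and $c=|vq|$. Part (i) follows from $|pv|^2=a^2+t^2-2at\cos\alpha$. For (ii), take $u=(0,0)$, $v=(t,0)$, $p=(a\cos\alpha,a\sin\alpha)$, and $q=(t-c\cos\gamma,c\sin\gamma)$. Since $\cos\alpha\geqslant0$, $\cos\gamma\geqslant-1/2$, and $\cos(\alpha+\gamma)\leqslant-1/2$,
\begin{align*}
|pq|^2&=a^2+t^2+c^2-2at\cos\alpha-2tc\cos\gamma+2ac\cos(\alpha+\gamma)\\
&\leqslant (a^2-ac+c^2)+t^2+tc\leqslant\max\{a,c\}^2+2\leqslant3.\qedhere
\end{align*}
\end{proof}

A {\em $k$-walk} is a closed walk in the complete graph on $P$ that visits every point at least once and at most $k$ times.

\begin{lemma}\label{walk-lemma}
The edges of a $k$-walk contain a degree-$(k+1)$ spanning tree, which can be found in linear time.
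\end{lemma}
\begin{proof}
Start the walk anywhere. Give each point other than the start, as its parent, the point that precedes its first visit. This defines a spanning tree. Each visit to a point creates at most one child, so a point has at most $k$ children and one parent.
\end{proof}

A {\em tour} of $T$ is a closed walk along the edges of $T$ that passes through each corner exactly once, arriving along one of its bounding edges and leaving along the other. It visits each vertex $v$ exactly $\deg(v)$ times. We prove the next theorem in Section~\ref{proof-section}.

\begin{theorem}\label{tour-thr}
Let $M$ be a matching in $T$. Mark some corners, each smaller than $180^\circ$, so that no edge outside $M$ bounds two marked corners at the same vertex. Then one can find in linear time a tour with the following property: if two marked corners are passed consecutively, then the edge traversed between them is in $M$, and they lie on the same side of it. In particular, no three marked corners are passed consecutively.
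\end{theorem}

To {\em shortcut} this tour is to delete the visits at marked corners from its cyclic sequence of vertices.

\paragraph{Remark (not used below):} Lemma~\ref{length-lemma}(ii) is a special case of the three-edge theorem in \cite{Biniaz}. That theorem concerns an MST path $puvq$ and replaces our angle conditions by $\alpha+\gamma\leqslant210^\circ$. It also has a short proof. Scale so that $\max\{a,t,c\}=1$, and let $\alpha\leqslant\gamma$. If $\alpha+\gamma\leqslant180^\circ$, the lemma applies, so assume otherwise. Minimality gives $|pv|\geqslant t$, and hence $a\geqslant a_0:=\max\{0,2t\cos\alpha\}$. With the angles fixed, $|pq|$ is convex in $a\in[a_0,1]$ and in $c\in[0,1]$, so it suffices to check extreme values. If $a=a_0$, then $|pv|=t$ and $\angle pvq=\min\{\gamma,\gamma+2\alpha-180^\circ\}\leqslant120^\circ$, so part (i) applies. If $c=0$, part (i) applies because $\alpha\leqslant105^\circ$. If $a=c=1$, the unit vectors $p-u$ and $q-v$ make an angle of at most $30^\circ$, so $|pq|\leqslant t+2\sin15^\circ<\sqrt3$.

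\section{Degree-4 spanning tree algorithm}
\label{degree-4-section}

By Lemma~\ref{angle-lemma} we can mark one corner of at most $90^\circ$ at each vertex of degree 4. At a vertex of degree 5 there are four consecutive corners of at most $90^\circ$, and we mark the first and the third. Apply Theorem~\ref{tour-thr} with $M=\emptyset$ and shortcut the tour.

Each vertex has between one and three unmarked corners, so the result is a 3-walk. No two marked corners were consecutive, so each step is an edge of $T$ or skips one corner of at most $90^\circ$. By Lemma~\ref{length-lemma}(i) it has length at most $\sqrt2$. Lemma~\ref{walk-lemma} now gives $\beta_4\leqslant\sqrt2$, and the construction takes linear time.

\paragraph{Remark:} The constant is optimal for 3-walks. On the center and vertices of a square of circumradius 1, a closed spanning walk with steps shorter than $\sqrt2$ visits the center at least four times.

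\section{Degree-3 spanning tree algorithm}
\label{degree-3-section}

We now need to mark three corners at each vertex of degree 5. Two of them must share an edge, and we put that edge in the matching.

\medskip\noindent{\bf The matching.}
Root $T$ anywhere and scan it from the top down. On reaching an unmatched vertex $v$ of degree 5, match it to a child $s$ such that both corners at $v$ bounded by $vs$ are at most $90^\circ$. Such a child exists: by Lemma~\ref{angle-lemma}(iii) the angle condition excludes at most two of the five edges, and at most one other edge leads to the parent. The child is still unmatched, because until it is scanned only its parent can select it. We obtain a matching $M$ that covers all vertices of degree 5, such that
\begin{equation}\tag{$*$}\label{star}
\text{each edge of $M$ has an endpoint at which both corners it bounds are at most $90^\circ$.}
\end{equation}

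\noindent{\bf The marks.}
Using Lemma~\ref{angle-lemma}, mark the following corners (see Figure~\ref{marks-fig}):
\begin{itemize}
\item at a vertex of degree 3, one corner of at most $120^\circ$;
\item at a vertex of degree 4, two opposite corners of at most $120^\circ$;
\item at a vertex of degree 5, the two corners bounded by its edge in $M$, and the corner opposite that edge.
\end{itemize}
All marked corners are at most $120^\circ$, and only an edge of $M$ can bound two of them at the same vertex. Apply Theorem~\ref{tour-thr} and shortcut the tour.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\begin{scope}
\fill[gray!40] (0,0)--(35:.55) arc (35:140:.55)--cycle;
\foreach \ang in {35,140,270} {\draw (0,0)--(\ang:1);}
\fill (0,0) circle (1.5pt);
\end{scope}
\begin{scope}[xshift=3.5cm]
\fill[gray!40] (0,0)--(50:.55) arc (50:130:.55)--cycle;
\fill[gray!40] (0,0)--(225:.55) arc (225:315:.55)--cycle;
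\foreach \ang in {50,130,225,315} {\draw (0,0)--(\ang:1);}
\fill (0,0) circle (1.5pt);
\end{scope}
\begin{scope}[xshift=7cm]
\fill[gray!40] (0,0)--(-72:.55) arc (-72:72:.55)--cycle;
\fill[gray!40] (0,0)--(144:.55) arc (144:216:.55)--cycle;
\foreach \ang in {72,144,216,288} {\draw (0,0)--(\ang:1);}
\draw[line width=2pt] (0,0)--(1.1,0);
\fill (0,0) circle (1.5pt);
\end{scope}
\end{tikzpicture}
\caption{Marked corners at vertices of degree 3, 4, and 5. The heavy edge is in $M$.}
\label{marks-fig}
\end{figure}

\medskip\noindent{\bf The analysis.}
Each vertex has one or two unmarked corners, so the result is a 2-walk. A step that skips at most one corner has length at most $\sqrt3$ by Lemma~\ref{length-lemma}(i). Any other step skips exactly two corners, which lie at the two ends of an edge of $M$ and on the same side of it. Both are between $60^\circ$ and $120^\circ$, and by \eqref{star} one is at most $90^\circ$. So Lemma~\ref{length-lemma}(ii) bounds this step by $\sqrt3$ as well. Lemma~\ref{walk-lemma} gives $\beta_3\leqslant\sqrt3$. The matching and the marks take constant time per vertex, so the construction takes linear time.

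\paragraph{Remark:} The constant is optimal for 2-walks, as the center and vertices of an equilateral triangle show.

\section{Lower bound for degree-2 spanning trees}
\label{degree-2-section}

Let $P$ consist of the origin $o$ and three {\em arms}. The first arm is
\[
s=(1,0),\qquad z=(2,0),\qquad x_\pm=\bigl(\tfrac52,\pm\tfrac{\sqrt3}{2}\bigr),\qquad y_\pm=(3,\pm\sqrt3),
\]
and the other two are its rotations about $o$ by $\pm120^\circ$. The unit edges $os$, $sz$, $zx_\pm$, $x_\pm y_\pm$ and their rotations form a spanning tree, so $b(P)\leqslant1$.

Call two points {\em close} if their distance is less than $\sqrt7$. The squared distances from $x_+$ and $y_+$ are as follows, and those from $x_-$ and $y_-$ are symmetric.
\[
\begin{array}{c|ccccccc}
 & o & s & z & x_+ & x_- & y_+ & y_-\\\hline
x_+ & 7 & 3 & 1 & 0 & 3 & 1 & 7\\
y_+ & 12 & 7 & 4 & 1 & 7 & 0 & 12
\end{array}
\]
Each point of the other arms either equals $(0,\pm2\sqrt3)$ or has first coordinate at most $-1/2$, so it is at distance at least 3 from $x_\pm$ and $y_\pm$. Thus $y_\pm$ is close only to $x_\pm$ and $z$, and $x_\pm$ is close only to $y_\pm$, $z$, $x_\mp$, and $s$.

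Suppose that some Hamiltonian path joins only close points. It has two ends, so some arm, say the first, contains neither. Then $y_+$ and $y_-$ each have two neighbors on the path, which forces the subpath $x_+\,y_+\,z\,y_-\,x_-$. The second neighbor of $x_+$ is not $z$, which already has two neighbors, and is not $x_-$, which would close a cycle. So it is $s$. The same holds for $x_-$, and this closes a cycle of length six, a contradiction. Hence $\beta_2\geqslant\sqrt7$.

\section{Proof of Theorem~\ref{tour-thr}}
\label{proof-section}

Assign to each vertex a {\em sense}, clockwise or counterclockwise, and walk by this rule: on arriving at $v$ along an edge, sweep from that edge through one corner in the sense of $v$, and leave along the edge reached. This is a depth-first traversal that explores the children of each vertex in a cyclic order. It is therefore a tour, however the senses are assigned.

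Suppose that the tour goes from a marked corner at $u$ directly to a marked corner at $v$. Place $v$ horizontally to the right of $u$. The sweep at $u$ ends on $uv$, and comes from below exactly when $u$ is counterclockwise. The sweep at $v$ starts on $uv$, and goes below exactly when $v$ is counterclockwise. Thus
\begin{equation}\tag{$**$}\label{sides}
\text{the two corners are on the same side of $uv$ if and only if $u$ and $v$ have the same sense.}
\end{equation}

Call an edge {\em twisted} if it is not in $M$ and bounds marked corners at both of its ends on the same side. Give one vertex any sense, and propagate along $T$, reversing the sense across twisted edges and keeping it across all others. This is consistent because $T$ is a tree, and it takes linear time.

An edge outside $M$ bounds at most one marked corner at each end. If it has one at both ends, then either they are on the same side and the senses differ, or they are on opposite sides and the senses agree. In both cases \eqref{sides} shows that the tour does not go directly from one to the other. So consecutive marked corners are joined by an edge of $M$. This edge is not twisted, and by \eqref{sides} they lie on the same side of it.

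Finally, the middle one of three consecutive marked corners would be bounded by two edges of $M$. These are distinct, since the corner is smaller than $180^\circ$, and they share a vertex. This is impossible in a matching. \qed

\medskip
This also completes the proof of Theorem~\ref{main-thr}.

\section{Conclusions}

The values of $\beta_2$, $\beta_3$, and $\beta_4$ are not determined by these bounds. Since $\sqrt3$ and $\sqrt2$ are optimal for 2-walks and 3-walks, a better upper bound on $\beta_3$ or $\beta_4$ cannot come from Lemma~\ref{walk-lemma} alone. For degree 2, the gap between $\sqrt7$ and $3$ remains.

\end{document}
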